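\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage{algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Rej}{\mathcal{R}}

\title{Differential testing under unknown monotone distortions:\\ Finite-sample validity and optimal power without known controls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In high-throughput experiments, each sample is often observed through its own unknown, nonlinear response curve. Removing these curves requires features that are unchanged between the groups under comparison, yet finding such features is the aim of the analysis. Existing guarantees require known controls or linear curves. We show that it is enough to know a lower bound $\pi$ on the fraction of unchanged features. Our procedure ranks each feature within small random blocks of other features and averages the weakest of the resulting e-values. It controls the false discovery rate in finite samples, for arbitrary increasing curves and arbitrary dependence among features. In any exchangeable latent factor model, and for all but countably many $\pi$, it attains the best error exponent available to a valid test. For independent features we find this exponent explicitly. It equals that of an oracle who sees the undistorted data, unless a fraction $\pi$ of the features change by one and the same map. When a majority of features are unchanged, the procedure also attains the oracle's detection boundary, with the sharp constant, for both local and fixed alternatives.
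\end{abstract}

\section{Introduction}\label{sec:intro}
A common task in genomics and proteomics is to measure $p$ features on two groups of samples and report the features whose distribution differs between the groups. The measurements are seldom on a common scale. Labelling, amplification and batch effects pass the values of each sample through a response curve that is unknown, nonlinear and possibly confounded with the group. The usual remedy is to normalise the data before testing. In quantile normalisation \citep{bolstad}, for instance, every sample is monotonically transformed to have the same empirical distribution.

This is circular. The curves can be learned only from features that have not changed, and we do not know which these are. Using all features instead is known to be harmful when the changes are unbalanced \citep{qiu,evans}. Even a vanishing fraction of changed features can destroy error control.

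\begin{example}[Testing after quantile normalisation]\label{ex:qn}
Take $n$ samples from $\mathcal N(0,I_p)$ and $n$ from $\mathcal N(\mathbf 1_D,I_p)$, where $D$ is a set of $k$ features, with no distortion at all. Normalise to a uniform target, so that each value is replaced by its within-sample rank divided by $p$. For $i\notin D$, the expected normalised value is lower in the second group by
\[
(k/p)\{\Phi(1/\sqrt2)-1/2\}\approx 0.26\,k/p .
\]
The normalised values lie in $[0,1]$, so the two-sample $t$-statistic of an unchanged feature diverges in probability when $\sqrt n\,k/p\to\infty$. If also $k/p\to0$, the procedure of \citet{bh} rejects all but $o(p)$ of the features, and its false discovery rate tends to one.
\end{example}

Suppose then that we know only that a fraction $\pi$ of the features is unchanged. Two questions arise which, to our knowledge, have remained open. Can false discoveries be controlled with no model for the curves or for the dependence among features? If so, what is the best attainable power, and how far is it from the power available with undistorted data? This paper answers the first question in finite samples and the second to first order.

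\subsection{Existing approaches and related work}
One line of work tries to select unchanged features and to fit the curves on those alone, as in rank-invariant set normalisation \citep{liwong,pelz}. Another avoids normalisation by comparing the orderings of pairs of features across the groups \citep{cai}. These methods accommodate nonlinear curves, but we know of no error guarantee for them that accounts for the selection of the unchanged features.

Theory is available when the curves are multiplicative, as in compositional data. \citet{mandal} count rejections among pairwise log-ratio tests. \citet{brill} give a test that is valid when a reference set of features is known. The closest work to ours is by \citet{wang}, who notes that the effect of estimating such a set was unknown, and obtains asymptotic familywise error control when more than half of the features are unchanged. The last two papers also treat counting noise, which we do not. Their methods rely on the distortion of a sample being a single number, whereas here it is an arbitrary increasing function.

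Our construction uses several established ideas. Drawing small subsets so that some are uncontaminated goes back to \citet{ransac}, and \citet{kang} obtain valid inference by ranging over all candidate sets of valid instruments. Averaging the smallest e-values gives a partial conjunction e-value \citep{gablenz}, in analogy with \citet{benheller}. We control the false discovery rate with the e-BH procedure of \citet{wangramdas}. The optimality of likelihood ratio tests on a finite alphabet is due to \citet{hoeffding} and, for two samples, to \citet{gutman}.

\subsection{Contributions and organisation}
Section~\ref{sec:method} sets out the model and the procedure. Section~\ref{sec:theory} establishes the following.
\begin{enumerate}[(i)]
\item For every $\pi\in(0,1)$, the procedure controls the false discovery rate, or the familywise error rate, in finite samples (Theorem~\ref{thm:valid}).
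\item Under any exchangeable latent factor model, we identify the optimal error exponent for all but countably many $\pi$, and show that blocks of constant size attain it (Theorem~\ref{thm:exponent}). Thus nothing is lost, to first order, by not searching over the exponentially many candidate sets of unchanged features. For independent features the exponent has a closed form, which can equal the oracle's even when most features change (Corollary~\ref{cor:indep}).
\item With a majority of unchanged features, the procedure attains the detection boundary of an oracle who sees the undistorted data, whatever the remaining features do (Theorem~\ref{thm:oracle}).
\item Neither our form of the null hypothesis nor the majority condition in (iii) can be dispensed with (Proposition~\ref{prop:limits}).
\end{enumerate}
Section~\ref{sec:discuss} discusses limitations. All proofs are in the appendices.

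\section{Method}\label{sec:method}
\subsection{Setup}
Let $X_1,\dots,X_n$ be iid from $P$ and, independently, let $X_{n+1},\dots,X_{2n}$ be iid from $Q$, where $P$ and $Q$ are distributions on $\R^p$. These vectors are latent. We observe
\[
Y_{jl}=\phi_j(X_{jl}),\qquad j=1,\dots,2n,\quad l\in[p]:=\{1,\dots,p\}.
\]
The distortions $\phi_j:\R\to\R$ are strictly increasing and otherwise arbitrary. They may be random, and may depend on the group and on the latent data. Fix $\pi\in(0,1)$.

\begin{definition}[Reference set]
A set $N\subseteq[p]$ is a \emph{reference set} if $|N|\ge\pi p$ and the coordinates in $N$ have the same joint law under $P$ and $Q$.
\end{definition}

A test of feature $i$ has \emph{level} $\alpha$ if it rejects with probability at most $\alpha$ for all distortions and all $(P,Q)$ under which $i$ lies in a reference set. For a rejection set $\Rej\subseteq[p]$ and a reference set $N$, the false discovery rate is
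\[
\mathrm{FDR}_N:=\E\{|\Rej\cap N|/\max(|\Rej|,1)\}.
\]
No reference set is known to the analyst.

\paragraph{Notation} The Jensen--Shannon divergence between laws $F$ and $G$ is
\[
\JS(F,G):=\tfrac12\KL(F\|M)+\tfrac12\KL(G\|M),\qquad M=(F+G)/2 .
\]
Given $x\in\R^p$ and indices $l_0,\dots,l_r$, the \emph{pattern} of $x$ on these indices is the vector of ranks $(\#\{v:x_{l_v}\le x_{l_u}\})_{u=0}^r$. It takes at most $K:=(r+1)^{r+1}$ values and determines the pattern on any subset of the indices. The vectors $Y_j$ and $X_j$ have the same patterns.

\subsection{Ranking within random blocks}
Fix an integer $r\ge2$ and call $A\in[p]^r$ a \emph{block}. For a feature $i$, let $\hat P_{i,A}$ and $\hat Q_{i,A}$ be the empirical distributions of the pattern on $(i,A)$ in the two groups. Define
\begin{equation}\label{eq:e}
T_i(A):=2n\,\JS(\hat P_{i,A},\hat Q_{i,A}),\qquad e_i(A):=r^{-2K}\exp\{(1-1/r)\,T_i(A)\}.
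\end{equation}
If $i$ and all entries of $A$ lie in a reference set, then $e_i(A)$ is an e-value, meaning that its expectation is at most one. We cannot tell which blocks are of this kind, but a random block is one with probability at least $\pi^r$. Algorithm~\ref{alg} therefore keeps only the weakest evidence against each feature.

\begin{algorithm}[htb]
\caption{Block-rank e-values and discoveries}\label{alg}
\textbf{Input}: Data $Y_1,\dots,Y_{2n}$, fraction $\pi$, block size $r$, and $\alpha,\delta\in(0,1)$.
\begin{algorithmic}[1]
\State $B\gets\lceil48\,\pi^{-r}\log(1/\delta)\rceil$, $m\gets\lceil B\pi^r/2\rceil$.
\State Draw $A_1,\dots,A_B$ iid uniformly from $[p]^r$, independently of everything else.
\For{$i=1,\dots,p$}
\State $E_i\gets$ the average of the $m$ smallest of $e_i(A_1),\dots,e_i(A_B)$.
\EndFor
\State $\hat k\gets$ the largest $k\in[p]$ with $\#\{i:E_i\ge p/(\alpha k)\}\ge k$.
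\State \Return $\Rej=\{i:E_i\ge p/(\alpha\hat k)\}$, or $\Rej=\emptyset$ if there is no such $k$.
\end{algorithmic}
\end{algorithm}

For fixed $r$, $\pi$ and $\delta$, computing all the $E_i$ takes $O(np)$ operations.

It may seem that discarding nearly all the evidence must cost power. The reason it does not is that contamination cannot hide a signal. A block containing $s$ unchanged features reveals the rank of feature $i$ among those $s$, whatever its other entries do. For large $s$, this rank carries almost all the information in the latent value. So $E_i$ is small only if uninformative blocks occur with probability of order $\pi^r$. We will see that, for large $r$, this forces a fraction of about $\pi$ of all features to be jointly uninformative about $i$. In that case no valid test can do better.

\section{Theory}\label{sec:theory}
\subsection{Error control}
\begin{theorem}[Finite-sample validity]\label{thm:valid}
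For all $n,p,r,P,Q$, all distortions and every reference set $N$, the following hold.
\begin{enumerate}[(i)]
\item $\pr(E_i\ge1/\alpha)\le\alpha+\delta$ for every $i\in N$.
\item $\pr(E_i\ge p/\alpha\text{ for some }i\in N)\le\alpha+\delta$.
\item The output of Algorithm~\ref{alg} satisfies $\mathrm{FDR}_N\le\alpha+\delta$.
\end{enumerate}
\end{theorem}

The Monte Carlo allowance $\delta$ enters the cost only through $\log(1/\delta)$. The proof uses no property of $e_i(A)$ other than its being an e-value when $(i,A)$ lies in $N$. Any other e-value computed from the patterns may be substituted.

\subsection{The optimal error exponent}
We now study the power against a single feature, say the first. The other features are drawn from a population and may depend on one another through latent factors.

\begin{condition}[Exchangeable features]\label{cond:exch}
Let $(\mathcal T,\Lambda)$ be a standard Borel probability space of \emph{types}, and let $\Psi_0,\Psi_1:\mathcal T\times[0,1]^2\to\R$ be measurable. The type $\tau_1$ is fixed, and $\tau_2,\tau_3,\dots$ are iid from $\Lambda$. Given the types, $P$ is the law of $(\Psi_0(\tau_l,U,\xi_l))_{l\le p}$ and $Q$ is the law of $(\Psi_1(\tau_l,U,\xi_l))_{l\le p}$, where $U,\xi_1,\xi_2,\dots$ are iid uniform on $[0,1]$.
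\end{condition}

This is the form of the representation of exchangeable arrays \citep{aldous}. The variable $U$ can encode any number of factors acting nonlinearly, and no smoothness is assumed.

Consider the pattern formed by feature 1 and $s$ other features of types $\sigma_1,\dots,\sigma_s$. Let $J_s(\sigma_1,\dots,\sigma_s)$ be the Jensen--Shannon divergence between its laws in the two groups. For measurable $S\subseteq\mathcal T$ with $\Lambda(S)>0$, define
\[
I(S):=\sup_{s\ge1}\ \operatorname*{ess\,sup}_{S^s}J_s,\qquad I^*(\pi):=\inf\{I(S):\Lambda(S)\ge\pi\},
\]
where the essential supremum is with respect to the product measure $\Lambda^s$. Thus $I^*(\pi)$ measures the evidence against feature 1 relative to the least favourable subpopulation of mass $\pi$. It is non-decreasing in $\pi$, and so has at most countably many discontinuities.

\begin{theorem}[Optimal exponent]\label{thm:exponent}
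Suppose Condition~\ref{cond:exch} holds and $I^*$ is continuous at $\pi$. Fix $a>0$, put $\alpha_n:=e^{-2na}$, and let $n,p\to\infty$ at any relative rate. For almost every sequence of types, and for any distortions, the following hold conditionally on the types.
\begin{enumerate}[(i)]
\item If $a<I^*(\pi)$, then for every sufficiently large fixed $r$, the test that takes $\delta=\alpha_n/2$ and rejects when $E_1\ge2/\alpha_n$ has level $\alpha_n$ and power tending to one.
\item If $a>I^*(\pi)$, then every sequence of level-$\alpha_n$ tests of feature 1 has power tending to zero.
\end{enumerate}
\end{theorem}

At the Bonferroni level, the threshold for detection is therefore $2nI^*(\pi)=\log p$. The tests in (ii) may use all $p$ features and may be tailored to $P$ and $Q$. The test in (i) needs no knowledge of the model, beyond $r$ being large enough.

When the features are independent, $I^*$ is explicit. Let a type $\tau$ be a pair $(F_\tau,G_\tau)$ of continuous, strictly increasing distribution functions on $\R$, giving the laws of the feature in the two groups. Each type proposes its own normalisation, namely the quantile--quantile map $g_\tau:=G_\tau^{-1}\circ F_\tau$. Let
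\[
\mathcal G_\pi:=\big\{g:\Lambda(\{\tau:g_\tau=g\})\ge\pi\big\}
\]
be the set of maps proposed by a fraction at least $\pi$ of the population. It has at most $1/\pi$ elements.

\begin{corollary}[Independent features]\label{cor:indep}
In this setting,
\[
I^*(\pi)=\min_{g\in\mathcal G_\pi}\JS(F_{\tau_1}\circ g^{-1},\,G_{\tau_1}),
\]
with the value $\log2$ if $\mathcal G_\pi$ is empty. Moreover, $I^*$ is continuous at $\pi$ unless some map is proposed by a fraction exactly $\pi$.
\end{corollary}

Unchanged features propose the identity. If it is the only element of $\mathcal G_\pi$, then $I^*(\pi)=\JS(F_{\tau_1},G_{\tau_1})$. This exponent cannot be improved even with undistorted data: apply Lemma~\ref{lem:lr} below to feature 1 alone. For example, suppose that 10\% of the features are unchanged and the others are shifted by amounts drawn from a continuous distribution. Taking $\pi=0.05$ then gives the oracle exponent, although 90\% of the features change.

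\subsection{The oracle detection boundary}
Theorem~\ref{thm:exponent} concerns fixed alternatives. We next give a result that also covers local alternatives and allows a constant fraction of the features to be adversarial.

\begin{condition}[Regular family]\label{cond:reg}
The laws $F_\theta$, $\theta\in\Theta$, are distinct and have positive densities $f_\theta$ on $\R$. The set $\Theta\subset\R^d$ is compact. On an open set containing $\Theta$, the map $\theta\mapsto\sqrt{f_\theta}\in L^2(\R)$ is continuously differentiable with injective derivative.
\end{condition}

Normal and Student location--scale families with compact parameter sets are examples. Write $\mathcal F$ for the set of all mixtures of the $F_\theta$. The family is not known to the procedure.

\begin{theorem}[Oracle boundary]\label{thm:oracle}
Suppose Condition~\ref{cond:reg} holds and fix $\varepsilon\in(0,1)$.
\begin{enumerate}[(i)]
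\item Let $\pi\le\pi_0<1$ and $\pi+\pi_0>1$. For every sufficiently large fixed $r$, the following holds. Consider a sequence of problems with $p\to\infty$ and $\alpha,\delta\to0$, in which
\begin{enumerate}[(a)]
\item $N$ is a reference set with $|N|\ge\pi_0p$, whose marginal laws lie in $\mathcal F$;
\item $D$ is a set of $k\ge1$ features, where $i\in D$ has law $F_{\theta_i}$ under $P$ and $F_{\theta_i'}$ under $Q$;
\item for each fixed $s$ and uniformly in $i\in D$, all but a vanishing fraction of $A\in N^s$ are such that the $s+1$ features $(i,A)$ are mutually independent, under both $P$ and $Q$.
\end{enumerate}
If
\[
\min_{i\in D}\,2n\,\JS(F_{\theta_i},F_{\theta_i'})\ge(1+\varepsilon)\log\frac{p}{\alpha k},
\]
then Algorithm~\ref{alg} satisfies $\mathrm{FDR}_N\to0$ and $\E|D\setminus\Rej|/k\to0$, for any distortions.
\item Let $p/k\to\infty$, and let $\theta,\theta'\in\Theta$, which may vary with $p$, satisfy
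\[
2n\,\JS(F_\theta,F_{\theta'})\le(1-\varepsilon)\log(p/k).
\]
Let the features be independent. Those in a set $D$ of size $k$ have laws $F_\theta$ and $F_{\theta'}$, and the others have law $(F_\theta+F_{\theta'})/2$ in both groups. Then every procedure, even one that observes the latent data, satisfies
\[
\liminf\ \max_{|D|=k}\big\{\mathrm{FDR}_{[p]\setminus D}+\E|D\setminus\Rej|/k\big\}\ge1 .
\]
\end{enumerate}
\end{theorem}

The models in (ii) satisfy (a)--(c). Letting $\alpha\to0$ slowly, we see that the boundary is $2n\,\JS=\log(p/k)$, whether or not the data are distorted. For a small shift $\Delta$ in a standard normal feature we have $\JS\sim\Delta^2/8$. The boundary then takes the familiar form $\Delta\sqrt{n/2}=\sqrt{2\log(p/k)}$ of the normal means problem \citep{ariascastro}.

Nothing is assumed in (i) about the features outside $N\cup D$. Assumption (c) holds, for instance, if the features form independent groups of size $o(p)$. The condition $\pi+\pi_0>1$ holds whenever $\pi>1/2$. In particular, the procedure with any $\pi\in(1/2,1)$ and large $r$ succeeds in Example~\ref{ex:qn}.

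\subsection{Necessity of the assumptions}
\begin{proposition}\label{prop:limits}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\pi\le\pi_0$ and $\pi+\pi_0\le1$. Let $P=\mathcal N(0,I_p)$ and $Q=\mathcal N(\Delta\mathbf 1_D,I_p)$ with $|D|=(1-\pi_0)p$, and take $Y=X$. If a procedure has $\mathrm{FDR}_N\le\alpha$ for all models, distortions and reference sets, then here $\pr(\Rej\ne\emptyset)\le2\alpha$ for all $n$ and $\Delta$.
\item Suppose a procedure has $\pr(\Rej\ne\emptyset)\le\alpha$, for all distortions, whenever $P$ and $Q$ have the same univariate marginals. Then $\pr(\Rej\ne\emptyset)\le\alpha$ for all $P$, $Q$ and distortions.
\end{enumerate}
\end{proposition}

Part (i) is the counterpart of Proposition 1 of \citet{wang}, and shows that the condition $\pi+\pi_0>1$ in Theorem~\ref{thm:oracle} is sharp. Part (ii) explains why reference sets are defined through joint laws: with marginal null hypotheses, no valid procedure has non-trivial power.

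\section{Discussion}\label{sec:discuss}
A lower bound on the fraction of unchanged features can replace both known controls and a model for the distortions. To first order, the only price is the possibility that a large set of features changes in unison and is mistaken for the reference set.

Our results have limitations. First, the power guarantees are asymptotic and their constants are large. The penalty $2K\log r$ in \eqref{eq:e} is prohibitive at typical sample sizes, and the required $r$ will be large when the features span a wide range. We have not run numerical experiments. For practical use one would insert a more parsimonious block e-value, for which Theorem~\ref{thm:valid} still holds. Second, Theorem~\ref{thm:exponent} says nothing about local alternatives or about the discontinuity points of $I^*$. Third, the distortions must be strictly increasing, which excludes censoring at a detection limit and counting noise whose level depends on the group. It would be of interest to remove these restrictions.

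\appendix
\section{The Jensen--Shannon divergence}\label{app:js}
We use two published results.
\begin{itemize}
\item On the distributions on a finite set, $\sqrt{\JS}$ is a metric \citep{endres}.
\item If $\hat F$ is the empirical law of $n$ iid draws from a law $F$ on $K$ points, then $\E\exp\{\lambda n\KL(\hat F\|F)\}\le(1-\lambda)^{-(K-1)}$ for $0\le\lambda<1$ \citep{agrawal}.
\end{itemize}
Like $\KL$, the divergence $\JS$ satisfies the data processing inequality and is lower semicontinuous under weak convergence. It is at most $\log2$, with equality for mutually singular laws. It is continuous in total variation, by dominated convergence. We also need the following standard inequalities for laws $F,G$ with densities $f,g$; see, e.g., \citet{topsoe}.
\begin{align}
2\,\JS(F,G)&\le\KL(F\|H)+\KL(G\|H)&&\text{for every law }H,\label{eq:centre}\\
\JS(F,G)&\ge\tfrac12\E_G\log(1+h)+\tfrac12\E_F\log(1-h)&&\text{whenever }\sup|h|<1,\label{eq:var}\\
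\JS(F,G)&\le\tfrac12\textstyle\int(\sqrt f-\sqrt g)^2.\label{eq:hell}
\end{align}
In \eqref{eq:centre}, the two sides differ by $2\KL(M\|H)$. For the other two, put $t=(g-f)/(g+f)$. The integrand on the right of \eqref{eq:var} is maximised at $h=t$, where it equals the integrand of $\JS$. The two sides of \eqref{eq:hell} are the $M$-integrals of
\[
\tfrac12\{(1+t)\log(1+t)+(1-t)\log(1-t)\}\quad\text{and}\quad1-\sqrt{1-t^2}.
\]
Both functions vanish to first order at zero, and their second derivatives satisfy $(1-t^2)^{-1}\le(1-t^2)^{-3/2}$.

\begin{lemma}[Change of measure]\label{lem:lr}
Let $\pr_1$ and $\pr_0$ be two laws for an experiment containing variables $W_1,\dots,W_{2n}$. Suppose these have law $F^n\times G^n$ under $\pr_1$ and $M^{2n}$ under $\pr_0$, where $M=(F+G)/2$. Suppose the rest of the experiment has the same conditional law given $(W_j)$ under both. Put $\mu=2n\,\JS(F,G)$. There is an absolute constant $c$ such that, for every event $\mathcal E$ and every $x>\mu$,
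\[
\pr_1(\mathcal E)\le e^x\,\pr_0(\mathcal E)+c\mu/(x-\mu)^2 .
\]
\end{lemma}
\begin{proof}
The likelihood ratio is $L=\prod_{j\le n}(dF/dM)(W_j)\prod_{j>n}(dG/dM)(W_j)$. Under $\pr_1$, the mean of $\log L$ is $\mu$. Each factor lies in $[0,2]$. On this interval $u\log^2u\le c\,(u\log u-u+1)$ for some $c$, because the ratio of the two sides extends continuously. Integrating against $M$ shows that the variance of $\log L$ is at most $c\mu$. Split $\mathcal E$ according to whether $L\le e^x$, and apply Chebyshev's inequality.
\end{proof}

\section{Proofs of the main results}
\subsection{Proof of Theorem~\ref{thm:valid}}
Let $i\in N$ and $A\in N^r$. The pattern on $(i,A)$ has the same law $H$ in both groups. By \eqref{eq:centre},
\[
T_i(A)\le n\KL(\hat P_{i,A}\|H)+n\KL(\hat Q_{i,A}\|H),
\]
and the two terms are independent. Agrawal's inequality with $\lambda=1-1/r$ gives $\E e_i(A)\le r^{-2K}r^{2(K-1)}\le1$.

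The number of blocks lying in $N^r$ is binomial with mean at least $B\pi^r$. By the Chernoff bound, it is at least $m$ with probability at least $1-e^{-B\pi^r/8}\ge1-\delta$. Condition on any realisation of the blocks for which this happens. Then $E_i$ is at most the average of $e_i(A_b)$ over $m$ fixed blocks in $N^r$, so its conditional mean is at most one for every $i\in N$.

Parts (i) and (ii) follow from Markov's inequality and a union bound. For (iii) we argue as in \citet{wangramdas}. Every $i\in\Rej$ has $E_i\ge p/(\alpha|\Rej|)$. The false discovery proportion is therefore at most $(\alpha/p)\sum_{i\in N}E_i$, whose conditional mean is at most $\alpha$. The excluded realisations add at most $\delta$ to each bound.\qed

\subsection{A finite-sample power bound}
Let $J(i,A)$ be the Jensen--Shannon divergence between the laws $P_{i,A}$ and $Q_{i,A}$ of the pattern on $(i,A)$ in the two groups. Put $C:=16Kr^2\pi^{-r}$.

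\begin{lemma}\label{lem:power}
Let $a>0$. Suppose the fraction of $A\in[p]^r$ with $J(i,A)<a$ is at most $\pi^r/16$. Then
\[
\pr\big\{\log E_i<(1-1/r)^3\,2na-C\big\}\le\delta+C/(na).
\]
\end{lemma}
\begin{proof}
By the triangle inequality, $\sqrt{T_i(A)}\ge\sqrt{2nJ(i,A)}-Z(A)$, where
\[
Z(A):=\sqrt{2n\,\JS(\hat P_{i,A},P_{i,A})}+\sqrt{2n\,\JS(\hat Q_{i,A},Q_{i,A})}.
\]
By \eqref{eq:hell} and the bound $(\sqrt x-\sqrt y)^2\le(x-y)^2/y$, each quantity under a square root is at most a Pearson chi-squared statistic, whose mean is at most $K$. Hence $\E Z(A)^2\le4K$.

Put $t=\sqrt{2na}/r$. The expected number of $b$ with $Z(A_b)>t$ is at most $4KB/t^2$. So this number reaches $B\pi^r/8$ with probability at most $32K\pi^{-r}/t^2=C/(na)$. The number of $b$ with $J(i,A_b)<a$ is binomial with mean at most $B\pi^r/16$. It reaches $B\pi^r/8$ with probability at most $e^{-B\pi^r/48}\le\delta$.

Outside these two events, fewer than $B\pi^r/4\le m/2$ blocks have $T_i(A_b)<(1-1/r)^2\,2na$. At least half of the $m$ values averaged in $E_i$ are then at least $r^{-2K}\exp\{(1-1/r)^3\,2na\}$. Finally, $2K\log r+\log2\le C$.
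\end{proof}

\subsection{Proof of Theorem~\ref{thm:exponent}}
The next lemma turns many uninformative blocks into one large uninformative subpopulation. It is a measure-theoretic relative of hypergraph container theorems \citep{bms,saxton,nenadov}. We prove it directly, using the entropy and conditioning device of \citet{raghavendra}.

\begin{lemma}\label{lem:hered}
For $s\ge1$, let $\Hs_s\subseteq\mathcal T^s$ be measurable and invariant under permutations of the coordinates. Suppose that deleting a coordinate from an element of $\Hs_{s+1}$ gives an element of $\Hs_s$. If $\beta:=\limsup_r\Lambda^r(\Hs_r)^{1/r}>0$, then there is a measurable $S$ with $\Lambda(S)\ge\beta$ and $\Lambda^s(S^s\setminus\Hs_s)=0$ for all $s$.
\end{lemma}
\begin{proof}
Put $\gamma=\log(1/\beta)$, and let $r\to\infty$ along a sequence attaining the limit superior. Draw $(\sigma_1,\dots,\sigma_r)$ from $\Lambda^r$ conditioned on $\Hs_r$. This vector is exchangeable. For $0\le t<r$, let $\mu_t$ be the conditional law of $\sigma_{t+1}$ given $\sigma_1,\dots,\sigma_t$, and put $d_t=\E\KL(\mu_t\|\Lambda)$. By the chain rule,
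\[
\sum_{t<r}d_t=-\log\Lambda^r(\Hs_r)=r\{\gamma+o(1)\}.
\]
By exchangeability, $\sigma_{t+v+1}$ also has conditional law $\mu_t$ given $\sigma_1,\dots,\sigma_t$. Therefore
\begin{equation}\label{eq:incr}
\E\KL(\mu_{t+v}\|\mu_t)=d_{t+v}-d_t ,
\end{equation}
and in particular $d_t$ is non-decreasing. With $u=\lfloor r^{1/3}\rfloor$, it follows that $d_{u^2}\le\gamma+o(1)$. Some $t\in\{0,u,\dots,u^2-u\}$ then has $d_{t+u}-d_t\le d_{u^2}/u$. Fix this $t$ and put $q=\lfloor u^{1/3}\rfloor$.

Let $\kappa$ be the conditional law of $(\sigma_{t+1},\dots,\sigma_{t+q})$ given $\sigma_1,\dots,\sigma_t$. The chain rule and \eqref{eq:incr} give $\E\KL(\kappa\|\mu_t^q)\le q\,d_{u^2}/u$. As $\kappa$ is concentrated on $\Hs_q$, we also have
\[
\KL(\kappa\|\mu_t^q)\ge-\log\mu_t^q(\Hs_q)\ge\mu_t^q(\Hs_q^c).
\]
Hence $\E\{\KL(\mu_t\|\Lambda)+q\,\mu_t^q(\Hs_q^c)\}\le\gamma+o(1)$. Choose a realisation $\nu_r$ of $\mu_t$ satisfying this bound. Then $\KL(\nu_r\|\Lambda)\le\gamma+o(1)$ and $\nu_r^q(\Hs_q^c)\to0$. By the deletion property, $\nu_r^s(\Hs_s^c)\to0$ for every fixed $s$.

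The entropy bound makes the densities $d\nu_r/d\Lambda$ uniformly integrable. By the Dunford--Pettis theorem, a subsequence converges weakly in $L^1(\Lambda)$ to the density $w$ of a law $\nu$. Lower semicontinuity gives $\KL(\nu\|\Lambda)\le\gamma$. For fixed $s$, the laws $\nu_r^s$ converge to $\nu^s$ on measurable rectangles. Their densities are also uniformly integrable, since $\KL(\nu_r^s\|\Lambda^s)=s\KL(\nu_r\|\Lambda)$. So they converge on every measurable set, and $\nu^s(\Hs_s^c)=0$.

Take $S=\{w>0\}$. Then $\Lambda^s(S^s\setminus\Hs_s)=0$ for all $s$, and Jensen's inequality gives
\[
\log\Lambda(S)=\log\E_\nu(1/w)\ge-\E_\nu\log w\ge-\gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (i)]
The level follows from Theorem~\ref{thm:valid}. By continuity, there are $\pi'<\pi$ and $a'$ with $a<a'<I^*(\pi')$. The sets $\Hs_s=\{J_s<a'\}$ satisfy the assumptions of Lemma~\ref{lem:hered}, by data processing. If $\limsup_r\Lambda^r(\Hs_r)^{1/r}\ge\pi'$, the lemma gives a set $S$ with $\Lambda(S)\ge\pi'$ and $I(S)\le a'$. This contradicts $a'<I^*(\pi')$. So, for all large $r$,
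\[
\Lambda^r(\Hs_r)\le(\pi')^r<\pi^r/16\qquad\text{and}\qquad(1-1/r)^3a'>a .
\]
Fix such an $r$. Blocks with a repeated entry, or containing feature 1, form a vanishing fraction of $[p]^r$. By the strong law for U-statistics, the fraction of blocks with $J(1,A)<a'$ therefore converges almost surely to $\Lambda^r(\Hs_r)$. Lemma~\ref{lem:power}, applied with $a'$, now gives $\pr(\log E_1\ge2na+\log2)\to1$.
\end{proof}

\begin{proof}[Proof of part (ii)]
By continuity, there are $S$ and $a'$ with $\Lambda(S)>\pi$ and $I(S)<a'<a$. Let $N=\{1\}\cup\{l\le p:\tau_l\in S\}$. Let $W$ denote the pattern on $N$, with laws $F$ and $G$ in the two groups. Almost surely, for all large $p$, we have $|N|\ge\pi p$ and $\JS(F,G)\le I(S)$.

We construct a second model in which $N$ is a reference set. In both groups, draw $W_j$ from $M=(F+G)/2$. Given $W_j$, draw $\tilde X_j$ from the conditional law given $W=W_j$ under $P$ if $j\le n$, and under $Q$ if $j>n$. Where this conditional law is undefined, use that of the other group. Generate $Y$ from $\tilde X$ by the same distortion mechanism as in the original model.

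Let $\chi_j$ be the piecewise linear increasing bijection of $\R$ that sends each $\tilde X_{jl}$, $l\in N$, to its rank within $N$, and has slope one outside the range of these values. Take the latent vectors of the second model to be $X_j'=\chi_j(\tilde X_j)$, with $\chi_j$ applied to each coordinate. These are iid within each group, and $Y_j$ is an increasing transformation of $X_j'$. The restriction of $X_j'$ to $N$ is $W_j$, which has law $M$ in both groups. So $N$ is a reference set containing feature 1.

A level-$\alpha_n$ test thus rejects with probability at most $\alpha_n$ in the second model. Lemma~\ref{lem:lr} with $x=2na'$ bounds its power in the original model by $e^{2n(a'-a)}+O(1/n)$, which tends to zero.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:indep}}
Fix $S$ with $\Lambda(S)>0$. We show that $I(S)=\JS(F_{\tau_1}\circ g^{-1},G_{\tau_1})$ if $g_\tau=g$ for almost every $\tau\in S$, and that $I(S)=\log2$ if there is no such $g$. The formula for $I^*$ follows. So does the continuity claim, because only finitely many maps have mass above $\pi/2$.

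Let $\bar F$ and $\bar G$ be the averages of $F_\tau$ and $G_\tau$ under $\Lambda(\cdot\mid S)$. Both are continuous and strictly increasing. Draw $s$ types iid from $\Lambda(\cdot\mid S)$, and form the pattern of feature 1 with features of these types. The types have the same law in both groups. Hence, for any statistic of the types and the pattern, the divergence between its laws in the two groups is at most $\E J_s\le I(S)$. By lower semicontinuity, the same bound holds for weak limits as $s\to\infty$.

Suppose first that $g_\tau=g$ almost everywhere on $S$. Applying $g$ to the first group leaves patterns unchanged and gives each of the $s$ features the same law in both groups. By independence and data processing, $I(S)\le\JS(F_{\tau_1}\circ g^{-1},G_{\tau_1})$. Conversely, let $x$ be the value of feature 1. Its rank divided by $s$ converges to $\bar F(x)=\bar G(g(x))$ in the first group, and to $\bar G(x)$ in the second. As $\bar G$ is injective, the reverse inequality follows.

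Suppose next that there is no such $g$. If, for each rational $u\in(0,1)$, we had $F_\tau(\bar F^{-1}(u))=G_\tau(\bar G^{-1}(u))$ almost everywhere on $S$, then continuity would give $g_\tau=\bar G^{-1}\circ\bar F$ almost everywhere on $S$. So there are $u$ and $S'\subseteq S$ with
\[
\int_{S'}F_\tau(\bar F^{-1}(u))\,\Lambda(d\tau)\ne\int_{S'}G_\tau(\bar G^{-1}(u))\,\Lambda(d\tau).
\]
Consider the fraction of the $s$ features that have a type in $S'$ and are among the lowest $\lfloor us\rfloor$ of the $s$. In the two groups, it converges in probability to these two integrals divided by $\Lambda(S)$. The limits are distinct constants, so $I(S)=\log2$.\qed

\subsection{Proof of Theorem~\ref{thm:oracle}}
We first show that a rank among finitely many features retains almost all of the divergence. The error must be relative, since the divergence may tend to zero.

\begin{lemma}\label{lem:rank}
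Under Condition~\ref{cond:reg}, for every $\eta>0$ there is $s$ with the following property. Let $Z_1,\dots,Z_s,X$ be independent, with the law of each $Z_l$ in $\mathcal F$. For all $\theta,\theta'\in\Theta$, the divergence between the laws of $\#\{l:Z_l<X\}$ under $X\sim F_\theta$ and $X\sim F_{\theta'}$ is at least $(1-\eta)\,\JS(F_\theta,F_{\theta'})$.
\end{lemma}
\begin{proof}
Suppose not. For each $s$, choose laws of $Z_1,\dots,Z_s$ and parameters $\theta_s\ne\theta_s'$ that violate the bound. Let $\bar F_s$ be the average distribution function of the $Z_l$, and define
\[
V_s(x):=\bar F_s^{-1}\Big(\frac{\#\{l:Z_l<x\}+1/2}{s+1}\Big).
\]
This passes a rank through a reference quantile function, as in \citet{bolstad} and in the rank transform of \citet{guoshah}. By Chebyshev's inequality, the argument of $\bar F_s^{-1}$ equals $\bar F_s(x)+o_p(1)$. By compactness of $\Theta$, each interval of positive length has probability bounded away from zero over $\mathcal F$. Hence $V_s(x)\to x$ in probability for every $x$.

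Let $D_s$ be the divergence between the laws of $V_s(X)$ under $\theta_s$ and $\theta_s'$. By assumption and data processing,
\begin{equation}\label{eq:contra}
D_s<(1-\eta)\,\JS(F_{\theta_s},F_{\theta_s'}).
\end{equation}
Pass to a subsequence with $\theta_s\to\theta$ and $\theta_s'\to\theta'$. The corresponding densities converge in $L^1$.

If $\theta\ne\theta'$, the two laws of $V_s(X)$ converge weakly to $F_\theta$ and $F_{\theta'}$. Then $\liminf D_s\ge\JS(F_\theta,F_{\theta'})=\lim\JS(F_{\theta_s},F_{\theta_s'})>0$, which contradicts \eqref{eq:contra}.

If $\theta=\theta'$, put $\Delta_s=\|\theta_s'-\theta_s\|$. Pass to a further subsequence along which $(\theta_s'-\theta_s)/\Delta_s$ converges. By Condition~\ref{cond:reg},
\[
\big(\sqrt{f_{\theta_s'}}-\sqrt{f_{\theta_s}}\big)/\Delta_s\to\tfrac12\ell\sqrt{f_\theta}\quad\text{in }L^2,
\]
for some $\ell$ with $\mathcal I:=\int\ell^2f_\theta\in(0,\infty)$. Hence $(f_{\theta_s'}-f_{\theta_s})/\Delta_s\to\ell f_\theta$ in $L^1$. Also, \eqref{eq:hell} gives $\JS(F_{\theta_s},F_{\theta_s'})\le\Delta_s^2\{\mathcal I/8+o(1)\}$.

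Let $v$ be bounded and continuous. Then $\E v(V_s(x))\to v(x)$ boundedly, and likewise for $v^2$. Apply \eqref{eq:var} with $h=\Delta_sv/2$ and expand the logarithms to second order. This gives
\[
D_s\ge\frac{\Delta_s^2}{8}\Big\{2\int v\ell f_\theta-\int v^2f_\theta+o(1)\Big\}.
\]
Bounded continuous functions are dense in $L^2(F_\theta)$, so $2\int v\ell f_\theta-\int v^2f_\theta$ can be made arbitrarily close to $\mathcal I$. This again contradicts \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of part (i)]
The claim about $\mathrm{FDR}_N$ follows from Theorem~\ref{thm:valid}. Choose $\eta$ with $(1-\eta)(1+\varepsilon)>1$, and take $s$ from Lemma~\ref{lem:rank}. A random block has fewer than $s$ entries in $N$ with probability at most $s\,r^s(1-\pi_0)^{r-s}$. As $1-\pi_0<\pi$, this is less than $\pi^r/32$ for all large $r$. Take $r$ so large that also
\[
\omega:=(1-1/r)^3(1-\eta)(1+\varepsilon)>1 .
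\]

Put $\Gamma=\log\{p/(\alpha k)\}$, which tends to infinity, and put $a=(1-\eta)(1+\varepsilon)\Gamma/(2n)$. Given that a random block has at least $s$ entries in $N$, the first $s$ of them are uniform on $N^s$. By (c), they and feature $i\in D$ are mutually independent in both groups, except with vanishing probability. When they are, Lemma~\ref{lem:rank} and data processing give $J(i,A)\ge a$.

For large $p$, Lemma~\ref{lem:power} therefore applies to every $i\in D$, and gives $\pr(\log E_i<\omega\Gamma-C)\le\delta+O(1/\Gamma)$. Hence
\[
\zeta:=\max_{i\in D}\pr\{E_i<2p/(\alpha k)\}\to0 .
\]
By Markov's inequality, with probability at least $1-2\zeta$, at least half of the features in $D$ have $E_i\ge2p/(\alpha k)$. On this event $\hat k\ge k/2$, and all such features are rejected. So $\E|D\setminus\Rej|/k\le3\zeta$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Write $\pr_D$ for the law of the latent data when the changed set is $D$. Fix $b>1$. Let $\Rej'=\Rej$ if $|\Rej|\le bk$, and $\Rej'=\emptyset$ otherwise. For $|D'|=k-1$ and $i\notin D'$, apply Lemma~\ref{lem:lr} to feature $i$, with $x=(1-\varepsilon/2)\log(p/k)$. This gives
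\[
\pr_{D'\cup\{i\}}(i\in\Rej')\le(p/k)^{1-\varepsilon/2}\,\pr_{D'}(i\in\Rej')+O\{1/\log(p/k)\}.
\]
Average over all pairs $(D',i)$. The left side becomes the average over $|D|=k$ of $\E_D|\Rej'\cap D|/k$. The right side is at most $(p/k)^{1-\varepsilon/2}\,bk/(p-k+1)+o(1)$, which tends to zero.

If $|\Rej|>bk$, the false discovery proportion exceeds $1-1/b$. Otherwise $|D\setminus\Rej|/k=1-|\Rej'\cap D|/k$. The sum of the two error rates, averaged over $D$, is thus at least $1-1/b-o(1)$. Let $b\to\infty$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}
For (i), the set $N=[p]\setminus D$ is a reference set, so $\mathrm{FDR}_N\le\alpha$. The same observations arise if $Q=\mathcal N(-\Delta\mathbf 1_N,I_p)$ and $\phi_j(x)=x+\Delta$ for $j>n$. In that model $D$ is a reference set, since $1-\pi_0\ge\pi$. So $\mathrm{FDR}_D\le\alpha$ as well. The two false discovery proportions add up to the indicator of $\Rej\ne\emptyset$.

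For (ii), take any model and let $\rho_j$ be the pattern of $X_j$ on $[p]$. Fix $\eta>0$ and put $X_{jl}'=U_j+\eta\rho_{jl}\bmod1$, where the $U_j$ are independent uniform variables. Every coordinate of $X_j'$ is uniform in both groups. With probability at least $1-2np\eta$, each $X_j'$ has the same pattern as $X_j$. On this event there are increasing distortions taking each $X_j'$ to $Y_j$; off it, use the identity. The hypothesis then gives $\pr(\Rej\ne\emptyset)\le\alpha+2np\eta$ in the original model. Let $\eta\to0$.\qed

\begin{thebibliography}{99}\small
\bibitem[Agrawal(2020)]{agrawal} R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. \emph{IEEE Trans. Inform. Theory}, 66, 2020. arXiv:1904.02291.
\bibitem[Aldous(1981)]{aldous} D. Aldous. Representations for partially exchangeable arrays of random variables. \emph{J. Multivariate Anal.}, 11, 1981.
\bibitem[Arias-Castro and Chen(2017)]{ariascastro} E. Arias-Castro and S. Chen. Distribution-free multiple testing. \emph{Electron. J. Stat.}, 11, 2017.
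\bibitem[Balogh et~al.(2015)]{bms} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28, 2015.
\bibitem[Benjamini and Heller(2008)]{benheller} Y. Benjamini and R. Heller. Screening for partial conjunction hypotheses. \emph{Biometrics}, 64, 2008.
\bibitem[Benjamini and Hochberg(1995)]{bh} Y. Benjamini and Y. Hochberg. Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B}, 57, 1995.
\bibitem[Bolstad et~al.(2003)]{bolstad} B. Bolstad, R. Irizarry, M. {\AA}strand and T. Speed. A comparison of normalization methods for high density oligonucleotide array data based on variance and bias. \emph{Bioinformatics}, 19, 2003.
\bibitem[Brill et~al.(2022)]{brill} B. Brill, A. Amir and R. Heller. Testing for differential abundance in compositional counts data, with application to microbiome studies. \emph{Ann. Appl. Stat.}, 16, 2022. arXiv:1904.08937.
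\bibitem[Cai et~al.(2018)]{cai} H. Cai, X. Li, J. Li et al. Identifying differentially expressed genes from cross-site integrated data based on relative expression orderings. \emph{Int. J. Biol. Sci.}, 14, 2018.
\bibitem[Endres and Schindelin(2003)]{endres} D. Endres and J. Schindelin. A new metric for probability distributions. \emph{IEEE Trans. Inform. Theory}, 49, 2003.
\bibitem[Evans et~al.(2018)]{evans} C. Evans, J. Hardin and D. Stoebel. Selecting between-sample RNA-Seq normalization methods from the perspective of their assumptions. \emph{Brief. Bioinform.}, 19, 2018.
\bibitem[Fischler and Bolles(1981)]{ransac} M. Fischler and R. Bolles. Random sample consensus. \emph{Commun. ACM}, 24, 1981.
\bibitem[Gablenz and Sabatti(2023)]{gablenz} P. Gablenz and C. Sabatti. Catch me if you can: signal localization with knockoff e-values. arXiv:2306.09976, 2023.
\bibitem[Guo and Shah(2023)]{guoshah} F. R. Guo and R. D. Shah. Rank-transformed subsampling: inference for multiple data splitting and exchangeable p-values. arXiv:2301.02739, 2023.
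\bibitem[Gutman(1989)]{gutman} M. Gutman. Asymptotically optimal classification for multiple tests with empirically observed statistics. \emph{IEEE Trans. Inform. Theory}, 35, 1989.
\bibitem[Hoeffding(1965)]{hoeffding} W. Hoeffding. Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.}, 36, 1965.
\bibitem[Kang et~al.(2022)]{kang} H. Kang, Y. Lee, T. T. Cai and D. Small. Two robust tools for inference about causal effects with invalid instruments. \emph{Biometrics}, 78, 2022.
\bibitem[Li and Wong(2001)]{liwong} C. Li and W. H. Wong. Model-based analysis of oligonucleotide arrays: model validation, design issues and standard error application. \emph{Genome Biol.}, 2, 2001.
\bibitem[Mandal et~al.(2015)]{mandal} S. Mandal, W. Van Treuren, R. White et al. Analysis of composition of microbiomes: a novel method for studying microbial composition. \emph{Microb. Ecol. Health Dis.}, 26, 2015.
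\bibitem[Nenadov(2021)]{nenadov} R. Nenadov. Probabilistic hypergraph containers. arXiv:2111.06363, 2021.
\bibitem[Pelz et~al.(2008)]{pelz} C. Pelz, M. Kulesz-Martin, G. Bagby and R. Sears. Global rank-invariant set normalization (GRSN) to reduce systematic distortions in microarray data. \emph{BMC Bioinformatics}, 9:520, 2008.
\bibitem[Qiu et~al.(2013)]{qiu} X. Qiu, H. Wu and R. Hu. The impact of quantile and rank normalization procedures on the testing power of gene differential expression analysis. \emph{BMC Bioinformatics}, 14:124, 2013.
\bibitem[Raghavendra and Tan(2012)]{raghavendra} P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. In \emph{Proc. SODA}, 2012.
\bibitem[Saxton and Thomason(2015)]{saxton} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.
\bibitem[Tops{\o}e(2000)]{topsoe} F. Tops{\o}e. Some inequalities for information divergence and related measures of discrimination. \emph{IEEE Trans. Inform. Theory}, 46, 2000.
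\bibitem[Wang(2023)]{wang} S. Wang. Robust differential abundance test in compositional data. \emph{Biometrika}, 110, 2023. arXiv:2101.08765.
\bibitem[Wang and Ramdas(2022)]{wangramdas} R. Wang and A. Ramdas. False discovery rate control with e-values. \emph{J. R. Stat. Soc. B}, 84, 2022.
\end{thebibliography}

\end{document}
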